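\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\her}{\operatorname{her}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title[Amenable traces and dense subalgebras]{Amenable traces, F{\o}lner
subspaces and dense subalgebras of C$^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A separable, unital C$^*$-algebra is shown to have an amenable trace if and
only if it has a dense $*$-subalgebra which is amenable in the algebraic sense
of Gromov and Elek. This gives the converse of a theorem of Ara, Li, Lled\'o
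and Wu. The proof uses small norm perturbations to turn Hilbert--Schmidt
estimates into exact linear relations.

We also obtain the following for separable, unital C$^*$-algebras:
\begin{enumerate}
\item A nuclear algebra has an algebraically amenable dense subalgebra
exactly when it has a tracial state.

\item The algebras having a filtration which is F{\o}lner along a subsequence
are characterized. They need not be exact or quasidiagonal.

\item The C$^*$-algebra itself is algebraically amenable if and only if it has
a nonzero subhomogeneous ideal.
\end{enumerate}
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Von Neumann defined amenable groups by the existence of an invariant mean, and
F{\o}lner later showed that almost invariant finite sets describe the same
class. Both definitions have since been carried over to algebras, where they
have led rather separate lives. The invariant mean became Connes' hypertrace
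\cite{Co}, which is now a standard tool in operator algebras. F{\o}lner's
condition was linearized by Gromov \cite{Gr} and Elek \cite{El}, who replaced
finite sets by finite dimensional subspaces and cardinality by dimension.

In this paper we ask whether F{\o}lner's theorem survives the passage to
C$^*$-algebras. One half of it is known to: almost invariant subspaces of a
dense subalgebra produce a hypertrace. We will prove the other half for all
separable, unital C$^*$-algebras.

\vspace{2mm}
\noindent{1.1. \bf F{\o}lner Subspaces and Amenable Traces}

If $W$ is a finite dimensional subspace of an algebra $\cA$ and $a\in\cA$, put
$$\partial_W(a)=\dim(aW+W)-\dim W.$$

\begin{defn}
A complex algebra $\cA$ is {\em algebraically amenable} if for every finite set
$\mathfrak F\subset\cA$ and $\varepsilon>0$ there is a nonzero, finite
dimensional subspace $W\subset\cA$ with $\partial_W(a)\le\varepsilon\dim W$ for
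all $a\in\mathfrak F$.
\end{defn}

For example, Bartholdi proved that a group algebra has this property if and
only if the group is amenable \cite{Ba}. The general theory is developed in
\cite{ALLW1}.

A tracial state on a unital C$^*$-algebra $A\subset B(H)$ is {\em amenable} if
it extends to a hypertrace, that is, a state $\varphi$ on $B(H)$ such that
$\varphi(aT)=\varphi(Ta)$ for all $a\in A$ and $T\in B(H)$. Algebras with such a
trace are called weakly hypertracial in \cite{Be} and F{\o}lner C$^*$-algebras
in \cite{AL}. Ara, Li, Lled\'o and Wu showed that a unital C$^*$-algebra with an
algebraically amenable dense subalgebra is of this kind \cite[Theorem
3.17]{ALLW2}; see \cite{LM} for applications. For uniform Roe algebras they
proved that the two conditions are equivalent, using the dense subalgebra of
finite propagation operators.

A general C$^*$-algebra comes with no preferred dense subalgebra, and an obvious
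candidate can be the wrong one. Indeed $C^*({\mathbb F}_2)$ has a character,
while $\C[{\mathbb F}_2]$ is not algebraically amenable. The question, then, is
whether {\em some} dense subalgebra works. As far as we know it has remained
open. Our main result is the following (see Theorem \ref{thm:main}).

\begin{thm*}
A separable, unital C$^*$-algebra has an amenable trace if and only if it has a
dense, unital $*$-subalgebra which is algebraically amenable.
\end{thm*}

No nuclearity, exactness, simplicity or supply of projections is assumed. We do
not settle the non-separable case.

\vspace{2mm}
\noindent{1.2. \bf From Estimates to Exact Relations}

A hypertrace yields finite rank projections on a Hilbert space whose
commutators are relatively small in Hilbert--Schmidt norm. Algebraic amenability
asks for subspaces {\em of the algebra} on which many linear equations hold
{\em exactly}.

Two known ideas go part of the way. Popa's local quantization \cite{Po} moves
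finite dimensional approximations from a representation into the algebra.
Blackadar and Kirchberg, in their work on inner quasidiagonality \cite{BK},
perturb elements so that a projection which almost commutes with them in norm
commutes exactly. We use versions of both, with matrix algebras replaced by
cones over matrix algebras, constructed as in Glimm's lemma.

The new difficulty is that this must be done infinitely often. Every F{\o}lner
subspace becomes part of the subalgebra, so later subspaces must be almost
invariant under it, and later perturbations must not destroy it. When the trace
is faithful we cannot expect to keep the later subspaces away from the earlier
ones. We therefore build each subspace from a Cantor function. Its elements are
then locally constant off a set of trace zero, and the next subspace can be
placed where they act as matrices.

\vspace{2mm}
\noindent{1.3. \bf Applications}

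\vspace{2mm}
{\noindent\bf Filtrations}

Voiculescu introduced growth conditions for filtrations of C$^*$-algebras and
raised the question of their relation to nuclearity \cite{Vo}. Kirchberg and
Vaillant proved that a filtration $(V_n)$ of subexponential growth forces
nuclearity \cite{KV}. This applies, in particular, when
$\dim V_{n+1}/\dim V_n\to1$ (see also \cite{Va}). Theorem \ref{thm:filtration}
determines what is left when the F{\o}lner condition is only imposed along a
subsequence: apart from finite dimensional summands, it is precisely the
existence of an amenable trace.

\vspace{2mm}
{\noindent\bf C$^*$-algebras as Abstract Algebras}

One may wonder if passing to a dense subalgebra is necessary. It almost always
is. Theorem \ref{thm:closed} shows that a separable, unital C$^*$-algebra is
itself algebraically amenable if and only if it has a nonzero subhomogeneous
ideal. Even the CAR algebra fails this test.

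\vspace{2mm}

Section 2 collects the tools we need. Section 3 contains the main technical
result, which produces one F{\o}lner subspace while preserving those already
built. In Section 4 we iterate it. Section 5 treats filtrations, Section 6 treats
the C$^*$-algebra itself, and Section 7 lists some questions.

\section{Preliminaries}

The material in this section is known. We include short proofs where we need a
particular form.

\subsection{Notation}

{\em Throughout, $A$ is a separable, unital C$^*$-algebra and ideals are
closed.} We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the unnormalized trace and
Hilbert--Schmidt norms, and $\otimes$ for the minimal tensor product. Inner
products are linear in the first variable. For $e\in A_+$ we put
$\her(e)=\overline{eAe}$. Representations of $A$ are extended normally to
$A^{**}$ without change of notation.

If $\pi:A\to B(H)$ is irreducible and $C\subset A$ is a hereditary subalgebra
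with $\pi(C)\neq0$, then $C$ acts irreducibly on $\overline{\pi(C)H}$. This fact
and Kadison's transitivity theorem will be used freely (cf.\ \cite{Pe}).

\subsection{Amenable Traces}

The next theorem is due to Connes and Kirchberg \cite{Co}, \cite{Ki}. For this
formulation see \cite[Section 3]{Br} or \cite[Theorem 6.2.7]{BO}. It shows, in
particular, that amenability does not depend on the faithful representation.

\begin{thm}\label{thm:min}
A tracial state $\tau$ on $A$ is amenable if and only if
$a\otimes b^{op}\mapsto\tau(ab)$ extends to a state on $A\otimes A^{op}$.
\end{thm}

Combining \cite[Lemma 1.2.6]{Co} with the Powers--St{\o}rmer inequality gives the
usual way of passing from densities to projections.

\begin{lem}\label{lem:connes}
Let $\rho\ge0$ be an operator with $\Tr(\rho)\le1$ and let $P_t$ be its spectral
projection for $(t,\infty)$. Then for every unitary $u$,
$$\int_0^\infty\Tr(P_t)\,dt=\Tr(\rho),\qquad
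\int_0^\infty\|[u,P_t]\|_2^2\,dt\le2\|u\rho u^*-\rho\|_1^{1/2}.$$
\end{lem}

Here is the known half of our main theorem.

\begin{prop}[{\cite[Theorem 3.17]{ALLW2}}]\label{prop:easy}
If $A$ has an algebraically amenable dense subalgebra $\cA$ then $A$ has an
amenable trace.
\end{prop}

\begin{proof}
Regard $A$ as a subspace of the GNS space of a faithful state, and let $P_W$ be
the projection onto a finite dimensional subspace $W\subset A$. The operator
$(1-P_W)aP_W$ has rank $\partial_W(a)$, so
$\|(1-P_W)aP_W\|_2^2\le\|a\|^2\partial_W(a)$. Along a suitable net of subspaces
we thus have $\|(1-P_W)aP_W\|_2/\|P_W\|_2\to0$ for all $a\in\cA$, and hence for
all $a\in A$. Applying this to $a$ and $a^*$ gives
$\|[a,P_W]\|_2/\|P_W\|_2\to0$. Any cluster point of the states
$T\mapsto\Tr(TP_W)/\Tr(P_W)$ is then a hypertrace.
\end{proof}

\subsection{Excision}

Let $\pi$ be an irreducible representation of $A$, let $\Omega$ be a unit vector
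and let $\omega$ be the corresponding pure state. A {\em peak} will mean an
element $e\in A$ with $0\le e\le1$ and $\pi(e)\Omega=\Omega$. We need the excision
theorem of Akemann, Anderson and Pedersen \cite{AAP} inside a given hereditary
subalgebra.

\begin{lem}\label{lem:excision}
Given a peak $e$, a finite set $X\subset A$ and $\eta>0$, there is a peak
$e'\in\her(e)$ such that $\|d(x-\omega(x))d\|\le\eta$ for all $x\in X$ and all
positive contractions $d\in\her(e')$.
\end{lem}

\begin{proof}
Since $\omega$ is pure we can write $x-\omega(x)=y_1+y_2^*$ with
$\pi(y_i)\Omega=0$ \cite[Proposition 3.13.6]{Pe}. Let $h=\sum y^*y$, summed over
the finitely many elements $y$ which occur in this way. For $M>0$ put
$s=e(1-Mh)e$ and $g=s_+$. Then $g$ is a peak and
$$Mgeheg=g(e^2-s)g\le ge^2g\le1.$$
Hence $e_1=eg^2e$ is a peak in $\her(e)$ with $\|ye_1\|\le M^{-1/2}$ for each $y$.
Let $e'=(2e_1-1)_+$. The element $\min(2e_1,1)$ acts as a unit on $\her(e')$ and
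is the product of $e_1$ with an element of norm at most $2$. So
$\|yd\|\le2M^{-1/2}$ for every contraction $d\in\her(e')$, and it suffices to
choose $M$ with $4M^{-1/2}\le\eta$.
\end{proof}

\subsection{Miscellaneous}

Since $\partial_W(a)$ is the codimension in $W$ of the subspace
$\{w\in W:aw\in W\}$, we have
\begin{equation}\label{eq:sub}
\partial_W(a+b)\le\partial_W(a)+\partial_W(b),\qquad
\partial_W(ab)\le\partial_W(a)+\partial_W(b).
\end{equation}
If $W=W^*$, the corresponding codimension for right multiplication by $a$ is
$\partial_W(a^*)$.

\begin{lem}\label{lem:cantor}
Let $\mu$ be a finite Borel measure on $(0,1]$. There are continuous functions
$f,g_1,g_2,\ldots:[0,1]\to[0,1]$, all vanishing on $[0,1/2]$, such that $f(1)=1$,
$g_mg_{m+1}=g_{m+1}$, $\int g_m\,d\mu\to0$ and $f$ takes only finitely many values
on each of the sets $\{g_m\ne1\}$.
\end{lem}

\begin{proof}
The interval $(1/2,1)$ contains uncountably many disjoint Cantor sets, so it
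contains one, $Z$, with $\mu(Z)=0$. Let $f$ be the distribution function of a
non-atomic probability measure on $Z$. It is locally constant off $Z$. Let $d$ be
the distance from $Z$ to $1/2$. Choose $g_m$ equal to $1$ at distance at most
$2^{-m}d$ from $Z$ and equal to $0$ at distance at least $2^{1-m}d$.
\end{proof}

\section{Tame Subalgebras}

The following notion records what must be remembered from one step of our
construction to the next.

\begin{defn}\label{def:tame}
Let $\tau$ be a tracial state on $A$. A $*$-subalgebra $1\in B\subset A$, not
necessarily closed, is {\em $\tau$-tame} if there are positive contractions
$z_1,z_2,\ldots\in A$ which commute with $B$ and satisfy
$$z_{m+1}z_m=z_m,\qquad\dim(Bz_m)<\infty,\qquad\tau(z_m)\to1.$$
\end{defn}

For instance $\C1$ is tame. We can now state the main technical result.

\begin{thm}\label{thm:step}
Let $\tau$ be an amenable trace, let $B$ be $\tau$-tame and let $\varepsilon>0$.
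For $1\le j\le n$ let $a_j\in A$ be self adjoint and let $s_j\in B$ be positive,
with $a_js_j\in B$. Then there exist a $\tau$-tame algebra $B'\supset B$, a
nonzero finite dimensional subspace $W=W^*\subset B'$, subspaces $W_j\subset W$,
self adjoint elements $a_j'\in A$ and positive elements $s_j'\in B'$ such that
\begin{enumerate}
\item $BW\subset W$,
\item $\|a_j'-a_j\|\le\varepsilon$ and $(a_j'-a_j)s_j=0$,
\item $s_j'\ge s_j$ and $a_j's_j'\in B'$,
\item $\dim W_j\ge(1-\varepsilon)\dim W$, $a_j'W_j\subset W$ and
$W_j\subset\overline{s_j'A}$.
\end{enumerate}
\end{thm}

The element $s_j$ marks the region in which $a_j$ has been fixed for good. The
proof has three steps. First we find an almost invariant finite dimensional
subspace $K$, in an irreducible representation, which is {\em exactly} invariant
under $B$. Next we copy $B(K)$ into $A$ as a cone on which $B$ acts as it does on
$K$. Finally we perturb. The part of $a_j$ which leaves $K$ is the sum of an
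operator of small norm and one of small rank, and we subtract the first. As $a_j$
already behaves like an element of $B$ on the support of $s_j$, nothing has to be
subtracted there.

We will use the following observation twice. Suppose $z\ge0$ commutes with $B$
and $\dim(Bz)<\infty$, and let $\chi\in A^{**}$ be the support projection of $z$.
Since $b\chi=0$ exactly when $bz=0$, the algebra $D=B\chi$ is a finite dimensional
C$^*$-algebra with unit $\chi$. It multiplies $\overline{zA}$ into itself from the
left, and $b\chi$ acts there in the same way as $b$.

\begin{lem}\label{lem:folner}
Let $\tau$ be amenable and let $B$ be $\tau$-tame, with $(z_m)$ as in Definition
\ref{def:tame}. Let $a_1,\ldots,a_n\in A$ be self adjoint contractions and let
$\kappa>0$. Then there are $N\in\mathbb N$, an irreducible representation
$\pi:A\to B(H)$ and a nonzero finite rank projection $P\in\pi(B)'$ such that
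$PH\subset\overline{\pi(z_N)H}$ and
$$\|(1-P)\pi(a_j)P\|_2^2\le\kappa\Tr(P),\qquad1\le j\le n.$$
\end{lem}

\begin{proof}
Choose $0<\eta<1/2$ with $12n\eta^{1/4}\le\kappa$, and then $z=z_N$ with
$\tau(1-z)<\eta$. Let $\chi$ and $D$ be as above. There is a bounded subset $S$ of
a finite dimensional subspace of $B$ such that $S\chi$ is the unitary group of
$D$. Put $u_j=a_j+i(1-a_j^2)^{1/2}$ and let $G\subset A$ be a finite set of
unitaries which contains the $u_j$ and whose span contains $S$. For $M>0$ consider
$$y=(1-z)\otimes1+M\sum_{u\in G}|u\otimes1-1\otimes u^{op}|^2\in A\otimes A^{op}.$$
The state from Theorem \ref{thm:min} takes the value $\tau(1-z)<\eta$ at $y$.

If $\pi$ and $\sigma$ are irreducible representations of $A$ then
$A\otimes A^{op}$ acts on the Hilbert--Schmidt operators from $H_\sigma$ to
$H_\pi$ by $T\mapsto\pi(a)T\sigma(b)$. These representations form a faithful
family. Hence we can find $\pi$, $\sigma$ and $T$ with $\|T\|_2=1$ such that
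$$\Tr(\pi(1-z)TT^*)<\eta,\qquad\|\pi(u)T-T\sigma(u)\|_2^2<\eta/M\quad(u\in G).$$
We now omit $\pi$ from the notation. The operator $\rho_0=TT^*$ satisfies
$\|[u,\rho_0]\|_1\le2(\eta/M)^{1/2}$ for $u\in G$. Taking $M$ large, we may assume
that $\|[x,\rho_0]\|_1\le\eta$ for all $x\in S\cup\{u_1,\ldots,u_n\}$.

Let $\rho_1=\chi\rho_0\chi$. Since $z\le\chi$ we have $\|T-\chi T\|_2^2<\eta$, so
$\|\rho_1-\rho_0\|_1\le2\sqrt\eta$ and $\Tr(\rho_1)>1/2$. If $x\in S$ and
$v=x\chi$ then $[v,\rho_1]=\chi[x,\rho_0]\chi$. Thus the average
$\rho=\int v\rho_1v^*\,dv$ over the unitary group of $D$ satisfies
$\|\rho-\rho_1\|_1\le\eta$. It commutes with $B$, is supported under $\chi$, has
the same trace as $\rho_1$ and
$$\|u_j\rho u_j^*-\rho\|_1\le\eta+2(2\sqrt\eta+\eta)\le7\sqrt\eta.$$
By Lemma \ref{lem:connes},
$$\int_0^\infty\sum_j\|[u_j,P_t]\|_2^2\,dt\le6n\eta^{1/4}
\le\kappa\int_0^\infty\Tr(P_t)\,dt.$$
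So for some $t>0$ the projection $P=P_t$ is nonzero and satisfies
$\sum_j\|[u_j,P]\|_2^2\le\kappa\Tr(P)$. Since $a_j=(u_j+u_j^*)/2$, we are done.
\end{proof}

The second step is an equivariant form of local quantization.

\begin{lem}\label{lem:cone}
Let $1\in B\subset A$ be a $*$-subalgebra and let $z\ge0$ commute with $B$, with
$\dim(Bz)<\infty$. Let $\pi:A\to B(H)$ be irreducible and let $P\in\pi(B)'$ be a
nonzero finite rank projection with range $K\subset\overline{\pi(z)H}$. Define
$\theta:A\to B(K)$ by $\theta(a)=P\pi(a)|_K$. Then for every finite set
$X\subset A$ and $\eta>0$ there is a $*$-homomorphism
$$\Phi:C_0((0,1])\otimes B(K)\to\her(z)$$
such that for all $f\in C_0((0,1])$ and $x\in B(K)$,
\begin{enumerate}
\item $b\,\Phi(f\otimes x)=\Phi(f\otimes\theta(b)x)$ for $b\in B$,
\item $\pi(\Phi(f\otimes x))\xi=f(1)x\xi$ for $\xi\in K$,
\item $\|\Phi(f\otimes1)a\Phi(f\otimes1)-\Phi(f^2\otimes\theta(a))\|\le\eta$ for
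$a\in X$, provided $0\le f\le1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\{d^{\,l}_{st}\}$ be matrix units for $D=B\chi$. Choose an orthonormal basis
of each space $\pi(d^{\,l}_{11})K$. List all of these vectors as
$\xi_1,\ldots,\xi_m$, and let $l(i)$ be the index of the summand to which $\xi_i$
belongs. The vectors $\pi(d^{\,l(i)}_{s1})\xi_i$ form an orthonormal basis of $K$.

The hereditary subalgebra $d^{\,l}_{11}\her(z)d^{\,l}_{11}$ acts irreducibly on
$\pi(d^{\,l}_{11})H$, if that space is nonzero. By transitivity it contains a self
adjoint element $t_l$ with $\pi(t_l)\xi_i=i\,\xi_i$ for all indices $i$ with
$l(i)=l$. Applying bump functions with disjoint supports to the $t_l$ we obtain
mutually orthogonal positive contractions $h_i\in\her(z)$ such that
$$d^{\,l(i)}_{11}h_i=h_i,\qquad\pi(h_i)\xi_i=\xi_i.$$

Fix a unit vector $\Omega\in H$. Starting from $e_0=1$, we define peaks
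$e_i\in\her(e_{i-1})$ and contractions $y_i$ as follows. Take a unitary $v_i\in A$
with $\pi(v_i)\Omega=\xi_i$ and put
$$x_i=h_iv_ie_{i-1},\qquad y_i=x_i\max(x_i^*x_i,1/2)^{-1/2},\qquad
e_i=(2x_i^*x_i-1)_+.$$
Since $\pi(x_i)\Omega=\xi_i$ and $\pi(x_i^*)\xi_i=\Omega$, the element $e_i$ is a
peak and $\pi(y_i)\Omega=\xi_i$. Moreover $y_i^*y_i=\min(2x_i^*x_i,1)$ acts as a
unit on $\her(e_i)\supset\her(e_m)$, and $y_i^*y_j=0$ when $i\neq j$.

Define a linear map $Y:K\to\overline{zA}$ by
$Y(\pi(d^{\,l(i)}_{s1})\xi_i)=d^{\,l(i)}_{s1}y_i$. The matrix unit relations give
$$bY(\xi)=Y(\theta(b)\xi),\qquad\pi(Y(\xi))\Omega=\xi\qquad(b\in B,\ \xi\in K).$$
Rename our basis of $K$ as $\zeta_1,\ldots,\zeta_k$ and write
$Y_\alpha=Y(\zeta_\alpha)$. These are contractions, and
\begin{equation}\label{eq:orth}
Y_\alpha^*Y_\beta\,d=\delta_{\alpha\beta}\,d\qquad(d\in\her(e_m)).
\end{equation}
Note that $\omega(Y_\alpha^*aY_\beta)=\langle\theta(a)\zeta_\beta,\zeta_\alpha\rangle$.
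Apply Lemma \ref{lem:excision} to $e_m$ and the elements $Y_\alpha^*aY_\beta$,
$a\in X$, with tolerance $\eta/k^2$. Call the resulting peak $e$ and put
\begin{equation}\label{eq:Phi}
\Phi(f\otimes x)=\sum_{\alpha}Y(x\zeta_\alpha)f(e)Y_\alpha^*.
\end{equation}
By \eqref{eq:orth} this defines a $*$-homomorphism into $\her(z)$, and (1) is
clear. Applying \eqref{eq:orth} with $d=e$ to $\Omega$ gives
$\pi(Y_\alpha^*)\zeta_\beta=\delta_{\alpha\beta}\Omega$, whence (2). Finally, the
element to be estimated in (3) equals
$$\sum_{\alpha,\beta}Y_\alpha f(e)\big(Y_\alpha^*aY_\beta-
\omega(Y_\alpha^*aY_\beta)\big)f(e)Y_\beta^*,$$
and each of the $k^2$ terms has norm at most $\eta/k^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:step}]
After rescaling and decreasing $\varepsilon$ we may assume $\|a_j\|\le1$. Put
$\gamma=\varepsilon/6$. Apply Lemma \ref{lem:folner} with
$\kappa=\varepsilon\gamma^2$, and then Lemma \ref{lem:cone} with $z=z_N$,
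$X=\{a_j,a_j^2:1\le j\le n\}$ and $\eta=\gamma^2$. Since $P$ commutes with
$\pi(B)$, we have $\theta(ab)=\theta(a)\theta(b)$ and
$\theta(ba)=\theta(b)\theta(a)$ for $a\in A$ and $b\in B$.

Let $\mu$ be the measure on $(0,1]$ given by
$\int g\,d\mu=\tau(\Phi(g\otimes1))$, and take $f$ and $g_m$ from Lemma
\ref{lem:cantor}. Define
$$W=\Phi(f\otimes B(K)),\qquad
B'=B+\operatorname{span}\{\Phi(f^i\otimes x):i\ge1,\ x\in B(K)\}.$$
By Lemma \ref{lem:cone}(1), $B'$ is a $*$-algebra and $BW\subset W$. By Lemma
\ref{lem:cone}(2), $x\mapsto\Phi(f\otimes x)$ is a linear isomorphism of $B(K)$
onto $W$.

\vspace{1mm}
{\noindent\em $B'$ is tame.} For $m>N$ the element $z_m$ acts as a unit on
$\her(z_N)$, and hence on the range of $\Phi$. Therefore
$$z_m'=z_m-\Phi(g_m\otimes1)$$
is a positive contraction. It commutes with the range of $\Phi$, and it commutes
with $B$ by Lemma \ref{lem:cone}(1) and its adjoint. From $g_mg_{m+1}=g_{m+1}$ we
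get $z'_{m+1}z'_m=z'_m$, and clearly $\tau(z_m')\to1$. Finally,
$$bz_m'=bz_m-\Phi(g_m\otimes\theta(b)),\qquad
\Phi(f^i\otimes x)z_m'=\Phi(f^i(1-g_m)\otimes x).$$
For fixed $m$ the functions $f^i(1-g_m)$ span a finite dimensional space, because
$f$ takes finitely many values where $g_m\neq1$. So $\dim(B'z_m')<\infty$.

\vspace{1mm}
{\noindent\em The perturbation.} Fix $j$ and write $a=a_j$, $s=s_j$ and
$c=\theta(a)$. Let $T=(1-P)\pi(a)|_K$, so that $T^*T=\theta(a^2)-c^2$. Let
$q\in B(K)$ be the spectral projection of $T^*T$ for $[0,\gamma^2]$. Then
\begin{equation}\label{eq:rank}
\Tr(1_K-q)\le\gamma^{-2}\|T\|_2^2\le\varepsilon\dim K.
\end{equation}
Let $r$ be the support projection of $\theta(s)$. As $as\in B$, we have
$T\theta(s)=(1-P)\pi(as)|_K=0$, and so $r\le q$.

Choose $h_0,h_1\in C_0((0,1])$ with values in $[0,1]$ such that $h_0h_1=h_1$ and
$h_1=1$ on $[1/2,1]$. Put
$$C=\Phi(h_0\otimes c),\qquad\Delta=a-C,\qquad p=\Phi(h_1\otimes(q-r)),$$
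and define the self adjoint element
$$\delta=\Delta p+p\Delta-p\Delta p.$$
We claim that
\begin{equation}\label{eq:claim}
\|\delta\|\le\varepsilon,\qquad\delta s=0,\qquad
(a-\delta)\Phi(f\otimes qx)=\Phi(f\otimes cqx)
\end{equation}
for all $x\in B(K)$.

For the first assertion let $E=\Phi(h_1\otimes1)$, which commutes with $C$. Then
$$E\Delta^2E=Ea^2E-C(EaE)-(EaE)C+C^2E^2.$$
By Lemma \ref{lem:cone}(3) this is within $3\gamma^2$ of
$\Phi(h_1^2\otimes T^*T)$. Multiplying on both sides by $\Phi(h_0\otimes(q-r))$
gives $\|\Delta p\|^2\le4\gamma^2$. Hence $\|\delta\|\le6\gamma=\varepsilon$.

For the second, note that $sp=\Phi(h_1\otimes\theta(s)(q-r))=0$. Also $sa\in B$ and
$\theta(sa)=\theta(s)c$, so
$$s\Delta p=\Phi\big(h_1\otimes(\theta(sa)-\theta(s)c)(q-r)\big)=0.$$
Taking adjoints, $ps=0$ and $p\Delta s=0$. Thus $\delta s=0$.

For the third, write $\Phi(f\otimes qx)=w+w'$, where $w=\Phi(f\otimes(q-r)x)$ and
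$w'=\Phi(f\otimes rx)$. Since $pw=w$ we have $\delta w=\Delta w$. Next, write
$rx=\theta(s)x'$ with $x'\in B(K)$. Then
$$aw'=as\,\Phi(f\otimes x')=\Phi(f\otimes c\theta(s)x')=Cw'.$$
So $\Delta w'=0$. Since $pw'=0$ as well, $\delta w'=0=\Delta w'$. Therefore
$(a-\delta)(w+w')=C(w+w')$, which proves \eqref{eq:claim}.

Now put
$$a_j'=a-\delta,\qquad s_j'=s+\Phi(f\otimes q),\qquad W_j=\Phi(f\otimes qB(K)).$$
Condition (2) of the theorem is part of \eqref{eq:claim}, and (3) holds because
$a_j's_j'=as+\Phi(f\otimes cq)$. The first two parts of (4) follow from
\eqref{eq:rank} and \eqref{eq:claim}. For the last part, if $w=\Phi(f\otimes qx)$
then $ww^*\le\|x\|^2s_j'$, and so $w\in\overline{s_j'A}$.
\end{proof}

\section{The Dense Case}

\begin{thm}\label{thm:main}
For a separable, unital C$^*$-algebra $A$ the following are equivalent:
\begin{enumerate}
\item $A$ has an amenable trace.

\item There are a dense $*$-subalgebra $1\in\cA\subset A$ and nonzero finite
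dimensional subspaces $W_n=W_n^*\subset\cA$ such that
$$\frac{\dim(aW_n+W_n+W_na)}{\dim W_n}\to1$$
for every $a\in\cA$.

\item $A$ has an algebraically amenable dense subalgebra.
\end{enumerate}
\end{thm}

\begin{proof}
(2) $\Longrightarrow$ (3) is trivial and (3) $\Longrightarrow$ (1) is Proposition
\ref{prop:easy}.

(1) $\Longrightarrow$ (2). Fix an amenable trace $\tau$ and a sequence $(a_j)$ of
self adjoint elements, every tail of which is dense in $A_{sa}$. Start with
$B_0=\C1$. At stage $n$ we have a $\tau$-tame algebra $B_{n-1}$ and elements
$a_j^{(n-1)}$, $s_j^{(n-1)}$ for $j<n$. We add to these $a_n^{(n-1)}=a_n$ and
$s_n^{(n-1)}=0$, and apply Theorem \ref{thm:step} with $\varepsilon=2^{-n}$.
Denote the results by $B_n$, $W_n$, $W_{n,j}$, $a_j^{(n)}$ and $s_j^{(n)}$. Part
(3) of that theorem allows the induction to continue.

Let $b_j=\lim_na_j^{(n)}$. Since $\|b_j-a_j\|\le2^{1-j}$, the $b_j$ are dense in
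$A_{sa}$. Let $\cA$ be the algebra generated by the $b_j$ and the $B_n$. It is a
dense, unital $*$-subalgebra containing every $W_n$.

Suppose $j\le n<m$. The difference $a_j^{(m)}-a_j^{(m-1)}$ annihilates
$s_j^{(m-1)}$. As $0\le s_j^{(n)}\le s_j^{(m-1)}$, it also annihilates $s_j^{(n)}$
and hence $W_{n,j}$. Thus $b_j$ and $a_j^{(n)}$ agree on $W_{n,j}$, and so
$$\partial_{W_n}(b_j)\le2^{-n}\dim W_n\qquad(n\ge j).$$
On the other hand $\partial_{W_n}(b)=0$ if $b\in B_m$ and $n>m$. By \eqref{eq:sub}
it follows that $\partial_{W_n}(a)/\dim W_n\to0$ for every $a\in\cA$. Since
$W_n=W_n^*$,
$$\dim(aW_n+W_n+W_na)\le\dim W_n+\partial_{W_n}(a)+\partial_{W_n}(a^*),$$
and (2) follows.
\end{proof}

Every tracial state on a nuclear C$^*$-algebra is amenable, every unital
quasidiagonal C$^*$-algebra has an amenable trace, and $C_r^*(\Gamma)$ has one if
and only if $\Gamma$ is amenable (cf.\ \cite{Be}, \cite[Section 3]{Br}). Characters
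are also amenable traces. Hence we get:

\begin{cor}
\begin{enumerate}
\item A separable, unital, nuclear C$^*$-algebra has an algebraically amenable
dense $*$-subalgebra if and only if it has a tracial state.

\item Every separable, unital, quasidiagonal C$^*$-algebra has such a subalgebra.

\item If $\Gamma$ is a countable group then $C^*(\Gamma)$ always has such a
subalgebra, while $C^*_r(\Gamma)$ has one if and only if $\Gamma$ is amenable.
\end{enumerate}
\end{cor}

\section{F{\o}lner Filtrations}

A {\em filtration} of $A$ is a sequence $\C1=V_0\subset V_1\subset\cdots$ of finite
dimensional, self adjoint subspaces with dense union such that
$V_mV_n\subset V_{m+n}$. We will say that it is {\em F{\o}lner along a
subsequence} if
$$\liminf_{n\to\infty}\frac{\dim V_{n+k}}{\dim V_n}=1\qquad\text{for every }k.$$
To construct such filtrations we need F{\o}lner subspaces of large dimension.
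These need not exist when the only amenable traces live on a finite dimensional
summand, as in $\C\oplus\mathcal O_2$. That turns out to be the only obstruction.

\begin{thm}\label{thm:filtration}
For an infinite dimensional, separable, unital C$^*$-algebra $A$ the following are
equivalent:
\begin{enumerate}
\item Whenever $A=F\oplus A'$ with $F$ finite dimensional (possibly zero), the
algebra $A'$ has an amenable trace.

\item There is a dense $*$-subalgebra $1\in\cA\subset A$ such that, for every
finite set $\mathfrak F\subset\cA$ and $\varepsilon>0$, one can find subspaces
$W=W^*\subset\cA$ of arbitrarily large finite dimension with
$\partial_W(a)\le\varepsilon\dim W$ for all $a\in\mathfrak F$.

\item $A$ has a filtration which is F{\o}lner along a subsequence.
\end{enumerate}
\end{thm}

\begin{proof}
(3) $\Longrightarrow$ (1). Passing to the image in $A'$ changes the dimension of
$V_n$ by at most $\dim F$, and $\dim V_n\to\infty$. So the images again form a
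filtration which is F{\o}lner along a subsequence. Their union is algebraically
amenable and Proposition \ref{prop:easy} applies.

(2) $\Longrightarrow$ (3). Let $x_1,x_2,\ldots\in\cA$ be self adjoint with dense
span. We will choose finite dimensional, self adjoint subspaces $G_m\subset\cA$,
give the elements of $G_m$ weight $2^m$ and let $V_n$ be the span of all products
of total weight at most $n$. Suppose $G_1,\ldots,G_{m-1}$ have been chosen, and let
$U_n$ be the corresponding span formed from these spaces alone. Put
$G_m=W+\C x_m$, where $W$ is as in (2). A product of weight at most $2^m+m$
contains at most one factor from $G_m$ and none from the later spaces. Hence
$$W\subset V_{2^m},\qquad V_{2^m+m}\subset U_{2^m+m}+U_mx_mU_m+U_mWU_m.$$
Let $\mathfrak F=\{u_1,\ldots,u_l\}$ be a self adjoint basis of $U_m$. The map
$W\to\cA/W$, $w\mapsto u_iwu_j$, has rank at most
$\partial_W(u_i)+\partial_W(u_j)$, so
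$$\dim(U_mWU_m)\le(1+2l^2\varepsilon)\dim W.$$
Taking $\varepsilon$ small and $\dim W$ large we get
$\dim V_{2^m+m}\le(1+1/m)\dim V_{2^m}$. This proves (3).

(1) $\Longrightarrow$ (2). If $A$ has finite dimensional ideals of arbitrarily
large dimension, we use these as the spaces $W$ and take $\cA=A$. Otherwise there
is a largest finite dimensional ideal, and it suffices to treat the complementary
summand. So assume that $A$ has an amenable trace and no nonzero finite
dimensional ideal.

{\noindent Case 1:} $A$ has no finite dimensional representation. Take $\cA$ and
$W_n$ from Theorem \ref{thm:main}. We claim that $\dim W_n\to\infty$. If not, pass
to a subsequence on which $\dim W_n=k$. Then for each $a\in\cA$ we eventually have
$aW_n\subset W_n$. Compressing to $W_n$, as in Proposition \ref{prop:easy}, gives
unital completely positive maps $A\to M_k(\C)$ whose cluster points are
multiplicative. This is a contradiction.

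{\noindent Case 2:} $A$ has an irreducible representation $\pi$ on a finite
dimensional space $K$. Its kernel $J$ is nonzero and non-unital. Let $h\in J$ be a
strictly positive contraction. Run the proof of Lemma \ref{lem:cone} with $B=\C1$,
$z=1$ and $P=1$, but in \eqref{eq:Phi} replace $e$ by the peak
$e'=e^{1/2}(1-h)e^{1/2}\in\her(e)$. We get a $*$-homomorphism $\Phi$ with
$\pi(\Phi(f\otimes x))=f(1)x$. Let $\iota(t)=t$ and put
$d=1-\Phi(\iota\otimes1)\in J$.

We check that $d$ is strictly positive in $J$. It is enough to show that a vector
$\xi$, in any representation of $A$, which is killed by $d$ is killed by $J$. By
\eqref{eq:orth} we have $Y_\alpha^*\Phi(\iota\otimes1)=e'Y_\alpha^*$. Hence the
vectors $\xi_\alpha=Y_\alpha^*\xi$ are fixed by $e'$, and
$\xi=\sum_\alpha Y_\alpha\xi_\alpha$. A vector fixed by $e'$ is fixed by $e$ and
killed by $h$, hence by $J$. Since $J$ is an ideal, $J\xi=0$.

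Let $\cA$ be the set of $a\in A$ for which there is a neighborhood of $1$ such that
$$a\Phi(f\otimes x)=\Phi(f\otimes\pi(a)x),\qquad
a^*\Phi(f\otimes x)=\Phi(f\otimes\pi(a)^*x)$$
for all $x$ and all $f$ supported in that neighborhood. This is a unital
$*$-algebra. It contains $\Phi(g\otimes x)$ whenever $g$ is constant near $1$, and
it contains $\her((d-t)_+)$ for every $t>0$. So it is dense in $A$. As $J$ is
non-unital, $0$ is an accumulation point of the spectrum of $d$. Given a finite set
$\mathfrak F\subset\cA$, we can therefore find as many real functions
$f_1,\ldots,f_l$ as we like, with disjoint compact supports in $(0,1)$ as close to
$1$ as we like, such that $\Phi(f_i\otimes1)\neq0$. Then
$W=\sum_i\Phi(f_i\otimes B(K))\subset\cA$ is self adjoint, has dimension at least
$l$ and is invariant under $\mathfrak F$.
\end{proof}

\begin{example}
The algebra $C^*({\mathbb F}_2)$ is not exact and the Toeplitz algebra is not
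quasidiagonal. Each has a character and no nonzero finite dimensional ideal, so
each has a filtration which is F{\o}lner along a subsequence. The same goes for
Dadarlat's simple, quasidiagonal, non-nuclear algebras \cite{Da}. Thus the
Kirchberg--Vaillant theorem does not extend to this condition, even for simple
C$^*$-algebras.
\end{example}

\section{The Closed Case}

We now ask when $A$ itself is algebraically amenable. Recall that a C$^*$-algebra
is {\em subhomogeneous} if the dimensions of its irreducible representations are
bounded. The obstruction below is reminiscent of Wright's theorem that regular
completions of simple, separable, unital, infinite dimensional C$^*$-algebras are
of type III \cite{Wr}, but we will not need that result.

\begin{thm}\label{thm:closed}
For a separable, unital C$^*$-algebra $A$ the following are equivalent:
\begin{enumerate}
\item $A$ is algebraically amenable.

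\item For all $x_1,x_2\in A$ there are $w_1,w_2\in A$, not both zero, such that
$x_1w_1+x_2w_2=0$.

\item $A$ has a nonzero subhomogeneous ideal.
\end{enumerate}
\end{thm}

\begin{proof}
(1) $\Longrightarrow$ (2). If (2) fails for $x_1,x_2$ then
$\dim(x_1W+x_2W)=2\dim W$ for every $W$. Hence
$\partial_W(x_1)+\partial_W(x_2)\ge\dim W$.

(3) $\Longrightarrow$ (1). A nonzero subhomogeneous algebra has a nonzero
homogeneous ideal \cite[Section 3.6]{Di}, and homogeneous algebras are locally
trivial \cite{Fe}. So $A$ has a nonzero ideal of the form $C_0(U,M_k(\C))$, on which
it acts through $C_b(U,M_k(\C))$. Given a finite set $\mathfrak F\subset A$, let
$R_n\subset C_b(U)$ be the space of polynomials of degree at most $n$ in the matrix
entries of its elements. Fix $0\ne g\in C_0(U)$ and put $W_n=M_k(R_ng)$. Then
$W_n+\mathfrak FW_n\subset W_{n+1}$ and $\dim W_n$ is bounded by a polynomial in
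$n$. Hence $\liminf\dim W_{n+1}/\dim W_n=1$.

(2) $\Longrightarrow$ (3). Suppose (3) fails. For each $k$ the irreducible
representations of dimension at most $k$ then form a closed, nowhere dense subset
of $\hat A$. The spectrum is a second countable Baire space \cite[Chapter 3]{Di}, so
there is a faithful sequence $\pi_n:A\to B(H_n)$ of infinite dimensional
irreducible representations (repetitions allowed). Call a hereditary subalgebra
$C\subset A$ {\em large} if $\overline{\pi_m(C)H_m}$ is infinite dimensional for
every $m$. Thus $A$ is large.

We claim that if $C$ is large and $n$ is given, then there are $g\in C_+$ and a
large $C'\subset C$ with $\pi_n(g)\ne0$ and $gC'=0$. By transitivity we can find
unit vectors $\xi_\pm\in H_n$ and elements $t=t^*$ and $c$ of $C$ such that
$\pi_n(t)\xi_\pm=\pm\xi_\pm$ and $\pi_n(c)\xi_+=\xi_-$. The element $v=t_-ct_+$
satisfies $v^2=0$ and $\|\pi_n(v)\|\ge1$. Put
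$$g=(v^*v-1/2)_+,\qquad h=(1/2-v^*v)_+,\qquad C'=\overline{hCh}.$$
Only the largeness of $C'$ needs comment. Let $L=\overline{\pi_m(C)H_m}$. The space
$\overline{\pi_m(C')H_m}=\overline{\pi_m(h)L}$ contains the kernel of
$\pi_m(v)|_L$. This kernel is infinite dimensional, because $L$ is and $v^2=0$.
The claim follows.

Now choose indices $n_j$ and vectors $\eta_j\in H_{n_j}\oplus H_{n_j}$ so that
$\{\eta_j:n_j=n\}$ is dense in $H_n\oplus H_n$ for every $n$. Repeated use of the
claim gives mutually orthogonal elements $g_j\in A_+$ with $\pi_{n_j}(g_j)\ne0$.
Pick a nonzero vector $\zeta_j$ in the range of $\pi_{n_j}(g_j)$. By transitivity
there is a column $y_j\in M_{2,1}(A)$ with $\pi_{n_j}(y_jg_j)\zeta_j=\eta_j$. Let
$$y=\sum_j\lambda_jy_jg_j,$$
where the numbers $\lambda_j>0$ are small enough for the series to converge.
Orthogonality gives $\pi_{n_j}(y)\zeta_j=\lambda_j\eta_j$. So every $\pi_n(y)$ has
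dense range, and the row $(x_1,x_2)=y^*$ is injective in every $\pi_n$. If
$x_1w_1+x_2w_2=0$ it follows that $\pi_n(w_1)=\pi_n(w_2)=0$ for all $n$. Hence
$w_1=w_2=0$, and (2) fails.
\end{proof}

Putting this together with Theorem \ref{thm:main} shows how differently an algebra
and its completion can behave.

\begin{cor}
No simple, separable, unital, infinite dimensional C$^*$-algebra is algebraically
amenable. Every such algebra which has an amenable trace is the completion of an
algebraically amenable $*$-algebra.
\end{cor}

\section{Questions}

We end with some problems which our methods leave open.

\begin{enumerate}
\item Does Theorem \ref{thm:main} hold, with nets in place of sequences, for
non-separable C$^*$-algebras? Our induction has no evident way of passing a limit
ordinal. Full C$^*$-algebras of uncountable free groups seem to be a good test
case.

\item If $A$ is finitely generated and has an amenable trace, can the dense
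subalgebra be taken to be finitely generated?

\item Suppose every nonzero quotient of $A$ has an amenable trace. Is there one
dense subalgebra whose image in each of these quotients is algebraically amenable?
This would seem to require tameness with respect to uncountably many traces at
once.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AAP} C.~A. Akemann, J. Anderson and G.~K. Pedersen, \emph{Excising states
of C$^*$-algebras}, Canad. J. Math. \textbf{38} (1986), 1239--1260.

\bibitem{ALLW1} P. Ara, K. Li, F. Lled\'o and J. Wu, \emph{Amenability of coarse
spaces and $\mathbb K$-algebras}, Bull. Math. Sci. \textbf{8} (2018), 257--306.

\bibitem{ALLW2} P. Ara, K. Li, F. Lled\'o and J. Wu, \emph{Amenability and uniform
Roe algebras}, J. Math. Anal. Appl. \textbf{459} (2018), 686--716.

\bibitem{AL} P. Ara and F. Lled\'o, \emph{Amenable traces and F{\o}lner
C$^*$-algebras}, Expo. Math. \textbf{32} (2014), 161--177.

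\bibitem{Ba} L. Bartholdi, \emph{On amenability of group algebras, I}, Israel J.
Math. \textbf{168} (2008), 153--165.

\bibitem{Be} E. B\'edos, \emph{Notes on hypertraces and C$^*$-algebras}, J. Operator
Theory \textbf{34} (1995), 285--306.

\bibitem{BK} B. Blackadar and E. Kirchberg, \emph{Inner quasidiagonality and strong
NF algebras}, Pacific J. Math. \textbf{198} (2001), 307--329.

\bibitem{Br} N.~P. Brown, \emph{Tracial invariants, classification and II$_1$ factor
representations of Popa algebras}, arXiv preprint, 2001.

\bibitem{BO} N.~P. Brown and N. Ozawa, \emph{C$^*$-algebras and finite-dimensional
approximations}, Grad. Stud. Math. \textbf{88}, Amer. Math. Soc., 2008.

\bibitem{Co} A. Connes, \emph{Classification of injective factors}, Ann. of Math.
\textbf{104} (1976), 73--115.

\bibitem{Da} M. Dadarlat, \emph{Nonnuclear subalgebras of AF algebras}, Amer. J.
Math. \textbf{122} (2000), 581--597.

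\bibitem{Di} J. Dixmier, \emph{C$^*$-algebras}, North-Holland, 1977.

\bibitem{El} G. Elek, \emph{The amenability of affine algebras}, J. Algebra
\textbf{264} (2003), 469--478.

\bibitem{Fe} J.~M.~G. Fell, \emph{The structure of algebras of operator fields}, Acta
Math. \textbf{106} (1961), 233--280.

\bibitem{Gr} M. Gromov, \emph{Topological invariants of dynamical systems and spaces
of holomorphic maps, I}, Math. Phys. Anal. Geom. \textbf{2} (1999), 323--415.

\bibitem{Ki} E. Kirchberg, \emph{Discrete groups with Kazhdan's property T and
factorization property are residually finite}, Math. Ann. \textbf{299} (1994),
551--563.

\bibitem{KV} E. Kirchberg and G. Vaillant, \emph{On C$^*$-algebras having linear,
polynomial and subexponential growth}, Invent. Math. \textbf{108} (1992), 635--652.

\bibitem{LM} F. Lled\'o and D. Mart\'inez, \emph{A note on commutation relations and
finite dimensional approximations}, arXiv:2111.15221.

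\bibitem{Pe} G.~K. Pedersen, \emph{C$^*$-algebras and their automorphism groups},
Academic Press, 1979.

\bibitem{Po} S. Popa, \emph{On local finite-dimensional approximation of
C$^*$-algebras}, Pacific J. Math. \textbf{181} (1997), 141--158.

\bibitem{Va} G. Vaillant, \emph{F{\o}lner conditions, nuclearity, and subexponential
growth in C$^*$-algebras}, J. Funct. Anal. \textbf{141} (1996), 435--448.

\bibitem{Vo} D. Voiculescu, \emph{On the existence of quasicentral approximate units
relative to normed ideals. Part I}, J. Funct. Anal. \textbf{91} (1990), 1--36.

\bibitem{Wr} J.~D.~M. Wright, \emph{Wild AW$^*$-factors and Kaplansky--Rickart
algebras}, J. London Math. Soc. \textbf{13} (1976), 83--89.

\end{thebibliography}

\end{document}
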